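\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\s}{\sigma}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\ii}{\mathrm i}
\newcommand{\wick}[1]{{:}\,#1\,{:}}
\begin{document}

\title{Dynamic freezing without disorder at all cooling rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the low autocorrelation model of Bernasconi, a spin system without disorder, in the thermodynamic limit. We prove that from a random start the energy per spin stays above $e/64\pi\simeq.0135$, at all times and for every annealing schedule. As the ground state energy per spin is now known to vanish, the equilibration time is infinite at low temperatures. No cooling, however slow, can follow the equilibrium curve below $T=e^2/16\pi\simeq.147$. The energy bound holds for Langevin dynamics with the exact Hamiltonian, and for spin-flip dynamics with arbitrarily weak regularizations, on which the constants do not depend. We obtain it by showing that the dynamics cannot distinguish the model from one with quenched disorder.
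\end{abstract}

A glass falls out of equilibrium although its Hamiltonian contains nothing random. One of the simplest models of this behavior is the problem of low autocorrelation binary sequences (LABS), cast as a spin system by Bernasconi \cite{bernasconi}. Krauth and M\'ezard \cite{km} simulated its Metropolis dynamics for up to about $400$ spins and found aging at low temperature. They also found that simulated annealing stops at an energy per spin of about $.07$ to $.08$, and suggested that a dynamic freezing keeps large systems away from the ground state. They singled out the question which simulations can hardly settle: is the equilibration time $t_{eq}$ infinite, or only long?

The theory of the model has relied on replacing it by a random one. Golay \cite{golay} treated the autocorrelations as independent variables. Bouchaud and M\'ezard \cite{bm} introduced random couplings. For the periodic chain, Marinari, Parisi and Ritort \cite{mpr} replaced the Fourier transform by a random unitary matrix. These replacements are uncontrolled, and at low temperature their static predictions are now known to fail. Golay's ground state energy is $.0406$ per spin, whereas a recent construction \cite{openai} shows that the true value is zero. That construction says nothing on what a dynamics can find. Aging has been proved for the Metropolis dynamics of the Random Energy Model \cite{rem}, but for LABS we know of no lower bound on the energy which survives at long times.

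In this paper we show that a replacement of this kind is exact for the dynamics, on every time scale which does not grow with the system size. The disordered model has no states of very low energy, and so the deterministic one cannot reach its own. The closest rigorous results are the universality theorems for iterative algorithms with structured or deterministic matrices \cite{dls,wzf,gjkp}, from which we take the idea of an expansion in trees. Three things have to be added. The nonlinearity acts on an oversampled Fourier transform as well as on the sites, the open chain is inhomogeneous, and spins flip one at a time.

The energy of $N$ Ising spins $\s_j=\pm1$ is
\be
H=\frac1N\sum_{k=1}^{N-1}\Big(\sum_{j=1}^{N-k}\s_j\s_{j+k}\Big)^2
=\frac14\sum_{k\bmod 2N}\big(|f_k|^2-1\big)^2,
\label{H}
\ee
where $f_k=(\F\s)_k=N^{-1/2}\sum_{j=1}^N\s_je^{\ii j\theta_k}$ and $\theta_k=\pi k/N$. The second form follows from Parseval's identity and defines $H$ on all of $\mathbb R^N$. Note that $\F^*\F=2$.

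We shall also use a version in which very high spectral peaks are penalized less. Fix a smooth function $\chi$ with $\chi(0)=\chi'(0)=0$, whose second derivative is nonincreasing, equal to $2$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $K\ge3$ put
\be
H_K=\frac14\sum_kV_K(|f_k|^2),\qquad V_K(\rho)=1-2\rho+K^2\chi(\rho/K).
\label{HK}
\ee
Then $V_K$ is convex and equals $(\rho-1)^2$ for $\rho\le K$, and $H_3\le H_K\le H_\infty=H$.

We write $\s^{[i]}$ for $\s$ with spin $i$ reversed, and $\Delta_iu(\s)=u(\s^{[i]})-u(\s)$. The inverse temperature $\beta(t)$ is any nonnegative step function of time, independent of $N$. We consider three dynamics.

In the {\it sequential} dynamics, spin $i$ flips at rate
\be
c_i=w(\beta\Delta_iH_K),\qquad w(x)=(1+e^{px})^{-1/p},
\label{rate}
\ee
so that time is counted in Monte Carlo steps per spin. Detailed balance holds for every $p\ge1$. The heat bath rule is $p=1$ and the Metropolis rule is the limit $p\to\infty$. We take $p$ and $K$ finite, but as large as one likes.

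In the {\it parallel} dynamics, at each step the spins flip independently with probabilities $q(\Delta_iH_K)$. Here $K$ is finite, and $q$ is any Lipschitz function with values in $[0,1]$, which may change from step to step. This includes the exact Metropolis rule $q(x)=\Delta\tau\min(1,e^{-\beta x})$ with any time step $0<\Delta\tau\le1$. Both spin-flip dynamics start from a uniformly random configuration.

In the {\it Langevin} dynamics there is no cutoff. A vector $x\in\mathbb R^N$, initially standard Gaussian, obeys
\be
dx=-\nabla\Big[\beta H(x)+\sum_i\Lambda(x_i)\Big]dt+\sqrt2\,dB,
\label{langevin}
\ee
and $\s_i={\rm sign}\,x_i$. The potential $\Lambda$ is any even function with Lipschitz derivative, for instance a very stiff double well.

We shall prove the following statements, in which
\be
E_*=\frac{e}{64\pi}\simeq.0135,\qquad \beta_*=\frac{16\pi}{e^2}\simeq6.80 .
\ee

\medskip\noindent
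(I) {\it For each of the three dynamics, every fixed time $t$ and every $\eta>0$,}
\be
\lim_{N\to\infty}{\rm Prob}\big[H_3(\s(t))\le(E_*-\eta)N\big]=0 .
\label{floor}
\ee
{\it The same then holds for $H_K$ and for $H$.}

\medskip\noindent
(II) {\it Run the sequential dynamics at $0=\beta_0<\beta_1<\dots<\beta_n$, with $\beta_n\ge1/4$, for an arbitrary fixed time at each value. At the end of stage $j$, $H_K/N$ converges in mean to a constant $E_j$, and}
\be
\sum_{j<n}(\beta_{j+1}-\beta_j)E_j\ \ge\ \log2+\frac14\log\frac{\beta_n}{\beta_*}.
\label{area}
\ee

\noindent
(III) {\it For the sequential dynamics with $K=\infty$, and any fixed $t,\eta,A>0$, the probability that both}
\be
H(\s(t))\le(E_*-\eta)N\qquad\mbox{\it and}\qquad
\sup_{s\le t}\frac1N\sum_ke^{|f_k(s)|^2/A}\le A
\label{tails}
\ee
{\it tends to zero.}
\medskip

Let us first describe the disordered model. Fix a large integer $m$, and cut the chain into blocks of consecutive sites, of lengths between $m$ and $2m$. Let $O$ be an orthogonal matrix which is block diagonal for this partition. The new energy is $H_K(O\s)$. This amounts to replacing $\F$ by $W=\F O$, and we write $\hat v=Wv$. We have
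\be
W^*W=2,\qquad |W_{ki}|\le\sqrt{2m/N},\qquad W_{-k,i}=\overline{W_{ki}} .
\label{flat}
\ee
The original model is $O=1$. For a continuous function $a$ on $[0,1]$, let $D_a$ be the diagonal matrix with entries $a(i/N)$. Its commutator with $O$ tends to zero in operator norm.

We denote by $|\cdot|$ the Euclidean norm of a vector, matrix or tensor, and put $\|v\|=|v|/\sqrt N$. Constants $C$ may depend on $m$, but never on $N$ or $O$. All limits $N\to\infty$ are uniform in $O$.

Suppose that the blocks of $O$ are independent and Haar distributed, and let $Z_O(b)=\sum_\s e^{-bH_K(O\s)}$ with $K<\infty$. We claim that for $b\ge1/4$,
\be
\limsup_{m\to\infty}\limsup_{N\to\infty}\frac1N\log\E_OZ_O(b)\le\frac14\log\frac{\beta_*}{b}.
\label{annealed}
\ee
This is an annealed computation of the type made in \cite{mpr}. For fixed $\s$, the blocks of $y=O\s$ are independent and uniform on spheres. We may obtain them by normalizing the blocks of a standard Gaussian vector $z$. Then $\E\|z-y\|^2\le2/m$, so the event $\|z-y\|\le2/\sqrt m$ has probability at least $1/2$. It depends only on the norms of the blocks of $z$, and is thus independent of $y$. On this event $H_K(z)$ and $|z|^2$ differ from $H_K(y)$ and $N$ by at most $C_KN/\sqrt m$. Hence
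\be
\E\,e^{-bH_K(y)}\le2\,e^{-N/2+C_{K,b}N/\sqrt m}\ \E\,e^{-bH_K(z)+|z|^2/2},
\label{gauss}
\ee
with constants which here do not depend on $m$.

Now $H_K$ is the average of two sums $\frac12\sum V_K(|f_k|^2)$, one over even $k$ and one over odd $k$. By convexity of the exponential it suffices to treat each sum alone. Each of the two sets of modes is a unitary transform of $z$. It consists of independent pairs of conjugate standard complex Gaussians, and of at most two real modes, which contribute a bounded factor. Each pair contributes to the last expectation in (\ref{gauss}) the factor
\be
\int_0^\infty e^{-bV_K(\rho)}d\rho\le\Big(\sqrt{\pi/b}-e^{-4b}\Big)+\frac{e^{-4b}}{4b}\le\sqrt{\pi/b}.
\ee
The first term bounds the integral over $[0,3]$, since the interval $[-1,0]$ is missing from the Gaussian integral. The second uses $V_K(\rho)\ge4+4(\rho-3)$. The exponent in (\ref{annealed}) is therefore at most $\log2-\frac12+\frac14\log(\pi/b)$, as claimed.

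We now come to the comparison of the two models. A {\it program} starts from finitely many independent standard Gaussian vectors $z\in\mathbb R^N$, and performs finitely many operations of two kinds:
\be
v_i=\psi(v^1_i,\dots,v^n_i),\qquad\qquad v=W^*\big[\varphi(|\hat u|^2)\,\hat u\big].
\label{ops}
\ee
Here $u,v^1,\dots,v^n$ are vectors already computed. The function $\psi$ is odd and Lipschitz. The function $\varphi$ is real, acts mode by mode, and is such that $\zeta\mapsto\varphi(|\zeta|^2)\zeta$ is Lipschitz on $\mathbb C$. The program does not depend on $N$, and depends on $O$ only through $W$.

A family of random vectors $v$, indexed by $N$ and $O$, is {\it regular} if for each $\eta>0$ it can be coupled to the output $u$ of a program so that $\limsup_N\sup_O\E\|v-u\|^2\le\eta$. The basic fact is the following.

\medskip\noindent
(U) {\it Let $\s\in\{\pm1\}^N$ be regular, and let $\ell(\rho)=\ell(0)+\rho\varphi(\rho)$ with $\varphi$ as above. For each fixed integer $r$, the quantity
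\be
\frac1{2N}\sum_k\ell(|\hat\s_k|^2)\,e^{\ii r\theta_k}
\label{univ}
\ee
converges in mean to a constant which does not depend on $O$, and which is zero if $r\ne0$.}
\medskip

To prove this we expand programs in Wick polynomials of the noise. For a tensor $h$ with $d$ legs, let $I(h)=\sum h_{\alpha_1\dots\alpha_d}\wick{z_{\alpha_1}\cdots z_{\alpha_d}}$, where $\alpha$ runs over all the noise variables. For $X_\nu=I(h_\nu)$ put $\wick{X_1\cdots X_r}=I(h_1\otimes\dots\otimes h_r)$. We use two standard facts \cite{janson}. Each $L^n$ norm of $I(h)$ is at most $C_{d,n}|h|$. The ordinary product $X_1\cdots X_r$ is a sum over diagrams, in which some legs of distinct factors are contracted in pairs and $I$ is applied to the result. Only the diagrams without free legs contribute to the mean.

We define {\it tree vectors}, of types S and F, by three rules. In them $a$ is any real continuous function and $r\ge3$ is odd. First, $D_az$ is of both types. Second, if $u^1,\dots,u^r$ are of type F, the vector with entries $a(i/N)\wick{u^1_i\cdots u^r_i}$ is of type S. Third, if $u^1,\dots,u^r$ are of type S and the signs $s_\nu=\pm1$ add up to $1$, then
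\be
D_aW^*\Phi,\qquad \Phi_k=\wick{\hat u^1_{s_1k}\cdots\hat u^r_{s_rk}},
\label{Ftype}
\ee
is of type F. It is real, since $\Phi_{-k}=\overline{\Phi_k}$. We call {\it thin} the entries $u_i$ of vectors of type F, and the components $\hat u_k$ of vectors of type S. The argument has four steps.

(a) {\it Norms.} Splitting the legs of a tensor into two nonempty sets, inputs and outputs, turns it into an operator. Let $[h]$ be the largest norm of these operators. Suppose that $h$ and $h'$, each with at least two legs, are joined along one leg. For any splitting of the result, one of the two carries an input and the other an output. Orienting the common leg from the former to the latter writes the operator as a product, of norm at most $[h][h']$. (This use of orientations is borrowed from Mingo and Speicher \cite{ms}.)

A tree vector has entries $u_i=I(h_i)$. The tensor $h$, with $i$ counted as a leg, is obtained by such joins from bounded matrices and from diagonal tensors $\sum_je_j\otimes\dots\otimes e_j$. Hence $[h]\le C$, and the same holds for $\Phi$. In particular $|h_i|\le C$, and all covariance matrices have bounded operator norm. In a thin variable with more than one leg, the diagonal tensor at the root is weighted by a row or a column of $W$. By (\ref{flat}) the kernel $h$ of such a variable satisfies
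\be
|h|\le C,\qquad [h]\le CN^{-1/2}.
\label{thin}
\ee

(b) {\it Thin variables are Gaussian.} If $X_1,\dots,X_r$ are thin, then in $L^2$
\be
X_1\cdots X_r=\sum_{P}\ \prod_{\{\mu,\nu\}\in P}\E[X_\mu X_\nu]\ \wick{\prod_{\nu\ {\rm unpaired}}X_\nu}\ +\ {\cal O}(N^{-1/2}),
\label{wick}
\ee
where $P$ runs over the partial pairings of the factors. The sum collects the diagrams whose connected components are single factors or completely contracted pairs. Any other diagram contains two adjacent factors, one of which has a leg not joined to the other. By (\ref{thin}) their contraction has Euclidean norm ${\cal O}(N^{-1/2})$. By the Cauchy--Schwarz inequality the other factors multiply this norm by at most a constant.

Thus thin variables have asymptotically Gaussian joint moments. By induction on $r$, (\ref{wick}) also expresses their Wick products, up to ${\cal O}(N^{-1/2})$, as the usual Hermite polynomials.

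(c) {\it Covariances do not depend on $O$.} For matrices we write $A\simeq B$ if $|A-B|^2=o(N)$. We show that for any two tree vectors there is a continuous function $\gamma$, independent of $O$, with
\be
\E[u\,u'^{\,T}]\simeq D_\gamma .
\label{cov}
\ee
Let us first note a consequence. Since $O$ nearly commutes with $D_\gamma$, eq.~(\ref{cov}) gives
\be
\E[\hat u_k\hat u'_l]\simeq\gamma_N(k+l),\qquad \gamma_N(n)=\frac1N\sum_{j=1}^N\gamma(j/N)e^{\ii\pi nj/N}.
\label{covF}
\ee
The sequence $\gamma_N(n)$, $-N<n\le N$, converges in $\ell^2(\mathbb Z)$ to $\int_0^1\gamma(x)e^{\ii\pi nx}dx$. Indeed it converges termwise, and the norms converge by Parseval's identity.

We prove (\ref{cov}) by induction on the degree in the noise. The covariance vanishes for unequal degrees, and degree one is trivial. Otherwise, remove from $u$ and $u'$ the outer maps $D_a$ or $D_aW^*$. We are left with the matrix
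\be
M_{jl}=\E\big[\wick{X_1\cdots X_r}\ \wick{Y_1\cdots Y_{r'}}\big],\qquad r,r'\ge3,
\ee
where the $X$'s are thin variables at the site or mode $j$, and the $Y$'s are thin variables at the site or mode $l$. It is a sum of diagrams in which every leg of an $X$ is joined to a leg of a $Y$.

A component with two factors equals the $(j,l)$ entry of a matrix of bounded operator norm. It is therefore bounded, and its squared modulus sums over $j,l$ to ${\cal O}(N)$. Call the other components large. To bound one of them, order its factors and orient each line from the earlier to the later factor. Its value is then a product of operators. By (\ref{thin}), a factor with both incoming and outgoing lines contributes ${\cal O}(N^{-1/2})$, and any other factor ${\cal O}(1)$. A large component contains a path on three factors, along which we let the order increase. So it is ${\cal O}(N^{-1/2})$. If it is the whole diagram, it is a connected bipartite graph with at least three vertices on each side. It then contains a path on four factors, and is ${\cal O}(N^{-1})$.

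A diagram with a large component is thus either ${\cal O}(N^{-1})$, or ${\cal O}(N^{-1/2})$ times a component with two factors. In both cases its squared modulus sums to ${\cal O}(1)$. Hence $M\simeq0$ if $r\neq r'$, and otherwise
\be
M_{jl}\simeq\sum_{\pi}\prod_{\nu=1}^r\E[X_\nu Y_{\pi(\nu)}],
\label{perm}
\ee
where $\pi$ runs over permutations. All entries being bounded, we may replace each factor by the approximation given by the induction hypothesis.

If both vectors are of type S, the factors become diagonal and (\ref{cov}) follows. If the types differ, each factor becomes an entry of some $WD_\gamma$. The product is ${\cal O}(N^{-3/2})$, and (\ref{cov}) holds with $\gamma=0$.

If both are of type F, we need $\E[\Phi_k\overline{\Phi'_l}]$. By (\ref{covF}) each factor is a function of $k-l$ or of $k+l$, according as the two signs matched by $\pi$ agree or not. At least one pair of signs agrees, as both sets add up to $1$. If another pair disagrees, the squared modulus of the product sums over $k,l$ to ${\cal O}(1)$. The remaining terms add up to a function $\Gamma_N(k-l)$. It converges in $\ell^1$, being a sum of products of sequences which converge in $\ell^2$. Conjugation by $\F$ turns this circulant matrix into the diagonal matrix with entries $2\sum_n\Gamma_N(n)e^{-\ii\pi nj/N}$. These converge uniformly to a continuous function of $j/N$. Conjugation by $O$ changes nothing in the limit, and (\ref{cov}) is proved.

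(d) {\it Tree vectors approximate programs.} Let $\cal T$ be the real span of the tree vectors, with coefficients independent of $N$ and $O$. We show that each operation (\ref{ops}), applied to elements of $\cal T$, gives a vector which can be approximated by elements of $\cal T$. Approximation is meant as in the definition of regularity. As the operations are Lipschitz, the same will follow for the output of any program.

Consider first a site operation. By (b) and (c), its arguments at site $i$ are, up to errors which vanish in mean square, odd polynomials in a finite list $X_i$ of entries of vectors of type F. Their coefficients are continuous functions of $i/N$. The result is then $\Psi(i/N,X_i)$, where $\Psi$ is continuous, of polynomial growth and odd in $X_i$.

For uniformly random $i$, the pair $(i/N,X_i)$ converges in law, and with all moments, to a pair $(x,X)$. Here $x$ is uniform on $[0,1]$, and given $x$ the vector $X$ is centered Gaussian with the covariances $\gamma(x)$ of (\ref{cov}). This law does not depend on $O$. It has exponential moments, so that polynomials are dense in its $L^2$ space. We may therefore approximate $\Psi$ by a polynomial, which by symmetry can be taken odd in $X$. Eqs.~(\ref{wick}) and (\ref{cov}) turn this polynomial into an element of $\cal T$.

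Consider next a Fourier operation on $u\in\cal T$. Let $Y_k$ be a finite list of components, at mode $k$, of vectors of type S. Take $k$ uniformly random. By (\ref{covF}) with $l=\pm k$, the covariances $\E[Y_kY_k^*]$ converge to constants and $\E[Y_kY_k^T]$ to zero. So $Y_k$ converges, with all moments, to a complex Gaussian vector $Y$ whose law is invariant under $Y\to e^{\ii\phi}Y$ and independent of $O$. Call a function $Q$ covariant if $Q(e^{\ii\phi}Y)=e^{\ii\phi}Q(Y)$.

We claim that $\hat u_k$ can be approximated by a covariant polynomial in such a list and its conjugate. This is obvious for type S. For the vector (\ref{Ftype}), moving $O$ through $D_a$ gives
\be
\hat u_k\approx N^{-1/2}\sum_{j=1}^{2N}a(j/N)\,e^{\ii j\theta_k}\,\check\Phi_j,\qquad
\check\Phi_j=N^{-1/2}\sum_l\Phi_le^{-\ii j\theta_l},
\ee
where $a$ is extended by zero to $(1,2]$. By (a), $\E|\check\Phi_j|^2\le C$. We may therefore replace $a$ by a trigonometric polynomial $\sum_nb_ne^{\ii\pi nx}$ close to it in $L^2[0,2]$. The right side becomes $2\sum_nb_n\Phi_{k+n}$. Now a shift of $k$ by a fixed integer $n$ amounts to multiplying a vector by $e^{\ii\pi nj/N}$, up to the vanishing commutator with $O$. Multiplication by $\cos(\pi nj/N)$ or $\sin(\pi nj/N)$ preserves type S. So $\Phi_{k+n}$ is asymptotically a combination of Wick products of components of a list $Y_k$ and of $\overline{Y_k}$, with one more factor $Y$ than $\overline Y$. By (b) it is asymptotically a covariant polynomial, which proves the claim.

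It follows that $\varphi(|\hat u_k|^2)\hat u_k$ is approximated by a continuous covariant function of $Y_k$, of polynomial growth. We approximate this function by a polynomial in $L^2$ of the limit law, and make the polynomial covariant by averaging over $\phi$. By (\ref{wick}) we obtain a complex combination of arrays $\Phi_k$ as in (\ref{Ftype}), and of terms $\hat v_k$ with $v$ of type S. Applying $W^*$ gives a complex combination of tree vectors. The vector to be approximated is real, so we may keep only the real parts of the coefficients. This completes (d).

We can now derive (U). Let $v=W^*[\varphi(|\hat\s|^2)\hat\s]$, and let $S_r$ be the shift of the chain by $r$ sites. Up to boundary terms of order $N^{-1/2}$, the quantity (\ref{univ}) equals
\be
\ell(0)\,\delta_{r,0}+\frac1{2N}\,\s^TBv,\qquad B=O^TS_rO .
\ee
We replace $\s$ and $v$ by outputs of a program. These are Lipschitz functions of the noise, vanishing at $z=0$, so the Gaussian Poincar\'e inequality shows that the variance is ${\cal O}(1/N)$. To compute the mean we replace them by elements of $\cal T$. By (\ref{cov}) the mean of the second term is then ${\rm tr}(BD_\gamma)/2N+o(1)$. This tends to $\frac12\int_0^1\gamma$ if $r=0$ and to zero otherwise. As the approximation errors are sent to zero these constants form a Cauchy sequence, and (U) follows.

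Statement (U) applies to $\ell=V_K$ for finite $K$. If $\s$ is regular for every $m$, then $H_3(O\s)/N$ tends to a constant $E$. This constant is the same for all $O$, and hence for all $m$. Since $\log Z_O(b)\ge-bH_3(O\s)$ when $K=3$, eq.~(\ref{annealed}) and Jensen's inequality give
\be
E\ \ge\ \max_{b\ge1/4}\ \frac1{4b}\log\frac b{\beta_*}=\frac1{4e\beta_*}=E_* .
\label{regfloor}
\ee

We now apply this to our three dynamics, each run with $W$ in place of $\F$. From here on $H_K(\s)$ stands for $H_K(O\s)$, and subscripts $i,j$ on $H$ denote derivatives of $H_K$. By (\ref{HK}), the function $U(\zeta)=V_K(|\zeta|^2)$ is the sum of $1-2|\zeta|^2$ and of a convex function, and it satisfies
\be
|D^2U|\le C\min(K,1+|\zeta|^2),\qquad |D^3U|\le C\sqrt K,\qquad |D^4U|\le C .
\label{deriv}
\ee

We begin with the parallel dynamics. The initial configuration ${\rm sign}\,z$ is regular. Suppose that $\s$ is regular. Taylor's formula gives
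\be
\Delta_iH_K=-2\s_ig_i+2H_{ii}+{\cal O}(N^{-1/2}),\qquad g=\tfrac12W^*\big[V_K'(|\hat\s|^2)\hat\s\big].
\label{field}
\ee
The Hessian is $O^T(\lambda_{j-j'}+\kappa_{j+j'})O$. Here $\lambda_r$ is the quantity (\ref{univ}) for $\ell=V_K'+\rho V_K''$, and
\be
\kappa_r=\frac1{2N}\sum_kV_K''(|\hat\s_k|^2)\,\overline{\hat\s_k}^{\,2}e^{\ii r\theta_k},\qquad\sum_{r\bmod2N}|\kappa_r|^2\le C_K .
\ee
Only indices $j,j'$ in the block of $i$ enter $H_{ii}$. By (U), the vector $(H_{ii})$ therefore tends in the norm $\|\cdot\|$ to a constant $\lambda$ independent of $O$.

The new spins can be written $\s_i\,{\rm sign}(\xi_i-q(\Delta_iH_K))$, where $\xi_i={\rm erf}(|z_i|/\sqrt2)$ is uniform on $[0,1]$ and $z$ is a fresh Gaussian vector. Replace $\Delta_iH_K$ by $2\lambda-2\s_ig_i$, and the sign by a linear ramp of width $\eta$. The mean square error is at most $C\eta+o(1)$. The result is an odd Lipschitz function of $(\s_i,g_i,z_i)\in\{\pm1\}\times\mathbb R^2$, which extends to such a function on $\mathbb R^3$. So the new configuration is regular, and (\ref{regfloor}) proves (I) in this case.

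We turn to the Langevin dynamics. Let $x^K$ solve (\ref{langevin}) with $H_K$ in place of $H$ and with the same noise. Its drift is Lipschitz uniformly in $N$. Its Euler scheme is thus a program which converges in $\|\cdot\|$ uniformly in $N$, and $x^K$ is regular. The Hessian of $H_K$ is bounded below by $-2$ for every $K\le\infty$. For small time steps, the output of the scheme is therefore an odd Lipschitz function of the Gaussian variables, with a constant independent of $K$. By Gaussian concentration each $\hat x^K_k$ is sub-Gaussian, uniformly in $K$, $k$ and $N$, on bounded time intervals. The lower bound on the Hessian also gives
\be
\frac d{dt}\|x-x^K\|^2\le C\|x-x^K\|^2+\frac CN\sum_k|\hat x^K_k|^6\,{\bf 1}\big[|\hat x_k^K|^2>K\big].
\ee
The mean of the last term is exponentially small in $K$. So $x$ is regular, and its modes are sub-Gaussian by Fatou's lemma.

In particular its drift is bounded in mean square. Then $x(t)$ differs from $x(t-h)$ plus the Brownian increment by ${\cal O}(h^2)$ in mean square. The mean fraction of sites with $|x_i(t)|<h^{3/4}$ is thus ${\cal O}(h^{1/4})$. Hence ${\rm sign}\,x(t)$ is regular, and (I) follows again.

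The sequential dynamics needs another idea. If two copies differ on a fraction $\delta$ of the sites, their rates differ by about $\sqrt\delta$, so that a direct coupling gives no stability. We use instead a discrete version of the gradient estimate of Bakry and \'Emery \cite{be}. We allow $K$ to be a step function of time. The constants $C$ may now depend on $p$ and $\max\beta$, but not on $K$ unless indicated.

For $i\ne j$ let $J_{ij}=\Delta_i\Delta_jH_K$. This is $4\s_i\s_j$ times an average of $H_{ij}$ over a face of the cube. So $|J_{ij}|\le C$, and
\be
J_{ij}=4\s_i\s_j\big(H_{ij}-\s_iH_{iij}-\s_jH_{ijj}\big)+{\cal O}(1/N).
\ee
By (\ref{flat}) and (\ref{deriv}) the Hessian has operator norm at most $CK$, while $\sum_jH_{ij}^2\le CK$ and $\sum_jH_{iij}^2\le CK/N$. Hence $J$, with zero diagonal, has operator norm at most $CK$, and $\sum_jJ_{ij}^2\le CK$.

Put $R_{ij}=\Delta_ic_j$ for $i\neq j$, and $R_{ii}=0$. As $|w'|\le w$ and $w''$ is bounded,
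\be
R_{ij}=\beta w'(\beta\Delta_jH_K)J_{ij}+{\cal O}(J_{ij}^2),\qquad |R_{ij}|\le Cc_j|J_{ij}| .
\ee
The remainder has row and column sums at most $CK$. Thus $R$ has operator norm at most $CK$, and $\sum_jR_{ij}^2/c_j\le CK$.

Let $L=\sum_jc_j\Delta_j$ be the generator, and let $u(s,\s)=\E[F(\s(t))\,|\,\s(s)=\s]$. Put $v_i=\Delta_iu$ and $G=\sum_iv_i^2$. Apply $\Delta_i$ to the equation $-\partial_su=Lu$, and use $\Delta_iv_j=\Delta_jv_i$. This gives
\be
-\partial_sv_i=Lv_i-(\Delta_ic_i)v_i+\sum_jR_{ij}(v_j+\Delta_jv_i).
\ee
Since $L(v_i^2)=2v_iLv_i+\sum_jc_j(\Delta_jv_i)^2$, we find
\be
(-\partial_s-L)G\le2G+2v^TRv+\sum_{i,j}\big[2v_iR_{ij}\Delta_jv_i-c_j(\Delta_jv_i)^2\big]\le CK\,G,
\ee
because each bracket is at most $v_i^2R_{ij}^2/c_j$. By the maximum principle,
\be
\max_\s G(s,\s)\le e^{C\int_s^tK}\max_\s G(t,\s).
\ee

Take $F=\psi(H_{K'}/N)$, with $K'$ finite and $\psi$ of Lipschitz constant one. Then $NG(t,\s)\le C_{K'}$ by (\ref{field}). Let $\s'$ be any other single spin-flip process with the same initial law, whose bounded rates $c'_i(s)$ may depend on its past. The derivative of $\E\,u(s,\s'(s))$ is $\E\sum_i(c_i'-c_i)v_i$. Therefore
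\be
\big|\E F(\s'(t))-\E F(\s(t))\big|\le C_{K'}\int_0^te^{C\int_s^tK}\ \E\big\|c'(s)-c(s,\s'(s))\big\|\,ds .
\label{duhamel}
\ee

Cut the time into intervals of length at most $h$, on which $\beta$ and $K$ are constant. In each interval let every spin of $\s'$ flip at most once, at the rate it had at the beginning of the interval. At the ends of the intervals $\s'$ is a parallel dynamics. So $H_{K'}(\s'(t))/N$ tends to a constant $E^{(h)}\ge E_*$, independent of $O$.

Within an interval the mean fraction of flipped spins is at most $h$. The rates of the other spins change by at most $C_Kh+o(1)$ in mean square, because $g$ and $H_{ii}$ in (\ref{field}) are Lipschitz in $\|\cdot\|$. With $\psi(x)=|x-E^{(h)}|$, eq.~(\ref{duhamel}) gives
\be
\limsup_{N\to\infty}\ \sup_O\ \E\big|H_{K'}(\s(t))/N-E^{(h)}\big|={\cal O}(\sqrt h).
\ee
Let $h\to0$. We conclude that $H_{K'}(\s(t))/N$ converges in mean to a constant which is independent of $O$ and at least $E_*$. This completes the proof of (I).

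For simulated annealing we can also use the entropy. Fix $O$, and let $S_j$ be the entropy per spin of the law of $\s$ at the end of stage $j$, so that $S_0=\log2$. The free energy decreases during each stage, whence $S_j-S_{j-1}\ge\beta_j(E_j-E_{j-1})-o(1)$. Summing over $j$ and using the Gibbs variational principle, we get
\be
\log2-\sum_{j<n}(\beta_{j+1}-\beta_j)E_j\ \le\ S_n-\beta_nE_n+o(1)\ \le\ \frac1N\log Z_O(\beta_n)+o(1).
\ee
The left side does not depend on $O$. We average over $O$ and use (\ref{annealed}), which proves (II).

To prove (III), take $O=1$ and cut $[0,t]$ into $n$ equal intervals. The reference process $\s$ in (\ref{duhamel}) has cutoff $K_j=2^{n-j}K$ on the $j$th interval. The process $\s'$ follows the dynamics without cutoff until the second condition of (\ref{tails}) first fails, and uses the reference rates afterwards. Before that time, Taylor's formula and Parseval's identity give, for large $N$,
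\be
\|c'-c\|^2\le\frac CN\sum_k|f_k|^6\,{\bf 1}\big[|f_k|^2\ge K_j/2\big]\le C_A\,e^{-K_j/4A}.
\ee
On the $j$th interval the exponential factor in (\ref{duhamel}) is at most $e^{2CK_jt/n}$. Choose $n$ so that $2Ct/n\le1/(16A)$, and take $F=\max(E_*-H_3/N,0)$. Then $\E F(\s(t))\to0$, and so $\limsup_N\E F(\s'(t))\le C_A\,t\,e^{-K/16A}$. On the event (\ref{tails}), $\s'$ coincides with the dynamics without cutoff and $F\ge\eta$. As $K$ is arbitrary, (III) follows.

Let us compare these results with equilibrium. Only here do we need the theorem of \cite{openai}. It states that for every $\eta>0$ and all large $N$ there are signs with $\max_{|\zeta|=1}|\sum_j\s_j\zeta^j|\le(1+\eta)\sqrt N$. By (\ref{H}) the ground state energy is then $o(N)$, for every $K\le\infty$. So the partition function is at least $e^{-o(N)}$, and the equilibrium energy per spin obeys
\be
\int_0^\beta E_{eq}(b)\,db\le\log2+o(1).
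\label{eq}
\ee
Moreover $E_{eq}$ is a decreasing function of $b$, with $E_{eq}(0)\le1/2$. If the steps $\beta_{j+1}-\beta_j$ are at most $\delta$, eqs.~(\ref{area}) and (\ref{eq}) give
\be
\sum_{j<n}(\beta_{j+1}-\beta_j)\big(E_j-E_{eq}(\beta_j)\big)\ \ge\ \frac14\log\frac{\beta_n}{\beta_*}-\frac\delta2-o(1).
\ee
For any cooling that goes below $T=1/\beta_*\simeq.147$, the area between the annealing curve and the equilibrium curve thus stays positive as the cooling rate tends to zero. At $T=.075$, where aging was observed in \cite{km}, the first term on the right is about $.168$.

Finally, consider a quench to a fixed temperature $T<E_*/\log2\simeq.0195$, and choose $E$ between $T\log2$ and $E_*$. The Gibbs weight of the configurations with $H_K\ge EN$ is at most $e^{N(\log2-\beta E)+o(N)}$, which is exponentially small. By (I) the system lies among these configurations, with probability tending to one, at every fixed time. So $t_{eq}$ is infinite in the thermodynamic limit.

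To conclude, the dynamic freezing proposed in \cite{km} does take place in the dynamics studied here. The disordered approximation gives the wrong ground state, but a suitable version of it gives the exact energy at all finite times. In terms of the merit factor $N/2H$, these dynamics are limited to $32\pi/e\simeq37$, although the optimum tends to infinity. The same limit applies to any algorithm whose output is regular.

The results have three limits. The limit $N\to\infty$ is taken first, so that times growing with $N$ are not controlled. The chain simulated in \cite{km} is the case $p=K=\infty$ of (\ref{rate}). Our constants do not depend on $p$ or $K$, but we have not exchanged these limits with $N\to\infty$, except for $K$ under the condition in (III). Lastly, the statements concern the energy. The bound $E_*$ lies well below the observed value, and the scaling of the correlation function with $\tau/t_w$ found in \cite{km} remains unproved.

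\end{document}
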